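\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\title{An elementary computation of the symmetric eigentensors of the Lichnerowicz Laplacian on $S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract.} We give a short proof of Boucetta's description of the eigenvalues, eigentensors and multiplicities of the Lichnerowicz Laplacian on symmetric tensor fields over the round sphere. The proof treats all $n\geq2$ at once and quotes no representation theory. Two inaccuracies in the original statement are corrected.

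\section{Introduction}

Consider a Riemannian manifold $(M,g)$ of dimension $n$, with Levi-Civita connection $D$, curvature $R(X,Y)=D_{[X,Y]}-[D_X,D_Y]$ and Ricci endomorphism $r$. Write $\s^pM$ for its smooth symmetric covariant $p$-tensor fields and $\odot$ for the symmetric product. In a local orthonormal frame $(e_j)$, the divergence, the trace and the symmetrized derivative of $T\in\s^pM$ are
\begin{gather*}
\de T=-\sum_j(D_{e_j}T)(e_j,\ldots),\qquad \Tr T=\sum_jT(e_j,e_j,\ldots),\\
\de^*T(Y,\ldots,Y)=(p+1)(D_YT)(Y,\ldots,Y).
\end{gather*}
The Laplacian of Lichnerowicz \cite{Li} is the formally self-adjoint operator
\[
\De_MT=-\sum_jD^2_{e_j,e_j}T+R(T),
\]
whose curvature term is given on $\s^pM$ by
\begin{equation}\label{curv}
\begin{split}
R(T)(Y,\ldots,Y)={}&p\,T(r(Y),Y,\ldots,Y)\\
&-p(p-1)\sum_jT(e_j,R(Y,e_j)Y,Y,\ldots,Y).
\end{split}
\end{equation}

For the unit sphere $\iota:S^n\hookrightarrow\R^{n+1}$, the earlier work closest to ours is the following.
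\begin{enumerate}
\item Ikeda and Taniguchi \cite{IT} treated differential forms, and Higuchi \cite{Hi} treated traceless divergence-free symmetric tensors.
\item Boucetta \cite[Theorem 4.2]{Bo} described the spectrum on every $\s^pS^n$, with explicit eigentensors and their dimensions. His proof uses a long moving-frame comparison of $\De_{S^n}$ with $\De_{\R^{n+1}}$, two families of projectors, and a decomposition adapted from \cite{IT}.
\item The eigenvalues and multiplicities also follow from Frobenius reciprocity, the branching law for orthogonal groups, and the formulas of Freudenthal and Weyl; see Branson \cite{Br} and Homma and Tomihisa \cite{HT}. This gives the eigenspaces as abstract modules.
\item Polynomial models of these modules come from the theory of Stiefel harmonics \cite{Ge} and from Howe duality \cite{Ho}. The case of two vector variables is described in \cite{DER}.
\end{enumerate}

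This paper proves Boucetta's theorem in full, including the explicit eigentensors, without any of these results. Apart from calculus and linear algebra we need only the Weierstrass approximation theorem. The result is Theorem \ref{main}, and Remark \ref{errors} explains the two corrections to the statement in \cite{Bo}.

The method is to regard a symmetric tensor field as a polynomial in a point $x$ and a vector $y$. The Laplacian becomes a sum of squares of rotations, and this gives the eigenvalues (Section 2). The real difficulty is to show that the proposed eigentensors are complete and remain independent on the sphere, and to count them. All three questions are settled by one observation: for suitable weights, the heaviest monomials of $|x|^2$, $\langle x,y\rangle$ and $|y|^2$ are $x_1^2$, $x_2y_2$ and $y_3^2$, which have no variable in common (Section 3). One commutation relation then finishes the proof (Section 4).

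The tools are known, and our contribution is the shorter route through them. The eigentensors are those of \cite{Bo}. Theorem \ref{rot} is the spherical case of the identification of the Lichnerowicz Laplacian with a Casimir operator \cite{Ko}. Lemma \ref{free} is a case of the separation of variables theorem \cite{Ho}, which L\'avi\v{c}ka \cite{La} extended, by means of Verma modules, to a range containing all our dimensions. The use of coprime leading monomials is a standard device from Gr\"obner bases, applied to inner products by Conca and Welker \cite{CW}. Lemma \ref{string} is the usual argument for $\mathfrak{sl}_2$. Each of these statements is proved below.

\section{A relation between $\De_{S^n}$ and the rotations of $\R^{n+1}$}

Throughout, $n\geq2$ and $\N=\{0,1,\ldots\}$. Let $P$ be the algebra of real polynomials in $(x,y)\in\R^{n+1}\times\R^{n+1}$. For a subspace $Z\subset P$, let $Z_{k,p}$ consist of its elements that are homogeneous of degree $k$ in $x$ and $p$ in $y$; it is zero if an index is negative. Put
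\[
A=|x|^2,\quad B=\langle x,y\rangle,\quad C=|y|^2,\qquad
E=\sum_ix_i\partial_{y_i},\quad F=\sum_iy_i\partial_{x_i}.
\]
For $Q\in P$, the operator $Q(\partial)$ is obtained by replacing each variable with the corresponding partial derivative.

We identify a symmetric $p$-tensor field $T$ on $\R^{n+1}$ having polynomial coefficients with $f(x,y)=T_x(y,\ldots,y)/p!$. If $i_{\vec r}$ is the contraction with the radial vector field, the operators of $\R^{n+1}$ become
\[
i_{\vec r}=E,\quad \de^*=F,\quad \De_{\R^{n+1}}=-A(\partial),\quad
\de=-B(\partial),\quad \Tr=C(\partial).
\]
The symmetric product with the metric is multiplication by $C$, up to a nonzero constant. The pull-back $\iota^*$ is the restriction to $TS^n=\{A=1,\ B=0\}$. We set
\[
G=\Ker A(\partial)\cap\Ker B(\partial),\qquad H=G\cap\Ker C(\partial).
\]
Thus $G_{k,p}$ and $H_{k,p}$ are the spaces called $\s^pH_k^\de$ and $\s^pH_k^{\de0}$ in \cite{Bo}.

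The simultaneous rotations of $x$ and $y$ are generated by the fields
\[
L_{ij}=x_i\partial_{x_j}-x_j\partial_{x_i}+y_i\partial_{y_j}-y_j\partial_{y_i},
\]
and we put $\Omega=-\sum_{i<j}L_{ij}^2$. For a polynomial $\varphi$ on $\R^d$, homogeneous of degree $k$, expanding the squares gives
\begin{equation}\label{one}
-\sum_{i<j}(z_i\partial_j-z_j\partial_i)^2\varphi=k(k+d-2)\varphi-|z|^2\sum_i\partial_i^2\varphi.
\end{equation}
We apply this to $x$ and to $y$. On $P_{k,p}$ the mixed terms of $\Omega$ add up to
\[
-2\sum_{i,j}(x_iy_i\partial_{x_j}\partial_{y_j}-x_iy_j\partial_{x_j}\partial_{y_i})
=-2B\,B(\partial)+2(FE-p).
\]
Hence, on $P_{k,p}$,
\begin{equation}\label{omega}
\Omega=k(k+n-1)+p(p+n-3)+2FE-A\,A(\partial)-2B\,B(\partial)-C\,C(\partial).
\end{equation}
In particular, $\Omega$ is the same in all orthonormal bases of $\R^{n+1}$.

\begin{theo}\label{rot}
For every $f\in P_{k,p}$, we have $\De_{S^n}\iota^*f=\iota^*\Omega f$.
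\end{theo}

{\bf Proof.} Fix $(x,y)\in TS^n$ and choose an orthonormal basis with $e_{n+1}=x$. Then $L_{ij}^2f(x,y)$ is the second derivative at $t=0$ of $f(\rho_tx,\rho_ty)$, where $\rho_t$ is the rotation of angle $t$ in the plane of $e_i$ and $e_j$.

If $j=n+1$, then $\rho_tx$ is a geodesic with initial velocity $\pm e_i$. The field $\rho_ty$ is parallel along it, because its derivative $\pm y_i\rho_tx$ is normal to the sphere. So these terms of $\Omega f$ give $-\sum_iD^2_{e_i,e_i}\iota^*f$.

If $j\leq n$, then $\rho_t$ fixes $x$ and acts on $y\in T_xS^n=\R^n$. By (\ref{one}), these terms give
\[
p(p+n-2)f-|y|^2\sum_{i\leq n}\partial_{y_i}^2f.
\]
This is the curvature term (\ref{curv}), since on the sphere $r(y)=(n-1)y$ and $R(y,e_i)y=|y|^2e_i-y_iy$. Q.E.D.

\begin{cor}\label{eigen}
Let $h\in H_{a,q}$ satisfy $Eh=0$, and let $f=C^lF^jh$ with $l,j\in\N$. Then
\[
\De_{S^n}\iota^*f=\big(a(a+n-1)+q(q+n-3)\big)\,\iota^*f.
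\]
\end{cor}

{\bf Proof.} By (\ref{omega}), $h$ is an eigenvector of $\Omega$ with this eigenvalue. The operator $F$ and the polynomial $C$ are invariant under rotations, so they commute with $\Omega$. Q.E.D.

\section{Harmonic tensor fields and their restrictions to $S^n$}

In this section we show that $G$ and $H$ parametrize the polynomial tensor fields on the sphere, and we compute $\dim H_{k,p}$. We give $P$ the Fischer inner product $(f,h)=(f(\partial)h)(0)$. The monomials form an orthogonal basis, and multiplication by $Q$ is adjoint to $Q(\partial)$.

\begin{lem}\label{free}
Let $(Q_1,\ldots,Q_m)$ be $(A,B)$ or $(A,B,C)$, and let $N$ be $G$ or $H$ respectively. Every polynomial is, in exactly one way, a finite sum $\sum_{\alpha\in\N^m}Q^\alpha h_\alpha$ with $h_\alpha\in N$.
\end{lem}

{\bf Proof.} Let $J$ be the ideal generated by the $Q_i$. By adjointness, $P_{k,p}=N_{k,p}\oplus J_{k,p}$. Induction on the degree then shows that the map
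\begin{equation}\label{onto}
\bigoplus_\alpha N_{(k,p)-\deg Q^\alpha}\longrightarrow P_{k,p},\qquad
(h_\alpha)\longmapsto\sum_\alpha Q^\alpha h_\alpha,
\end{equation}
is onto, where $\deg$ is the bidegree. It remains to compare dimensions.

Give weight $3$ to $x_1$ and $y_3$, weight $2$ to $x_2$ and $y_2$, and weight $0$ to the other variables. This is possible because $n+1\geq3$. Then $A$, $B$ and $C$ each have a single heaviest monomial, namely
\[
\mu_1=x_1^2,\qquad\mu_2=x_2y_2,\qquad\mu_3=y_3^2.
\]
Let $\Sigma$ be the span of the monomials divisible by none of $\mu_1,\ldots,\mu_m$. Modulo $J$, a monomial $\mu_i\nu$ equals $(\mu_i-Q_i)\nu$, which is a combination of lighter monomials of the same bidegree. By induction on the weight, $P_{k,p}=\Sigma_{k,p}+J_{k,p}$. Therefore $\dim N_{k,p}\leq\dim\Sigma_{k,p}$ for all $k,p$.

The $\mu_i$ share no variable, so every monomial is uniquely a product $\mu^\alpha\nu$ with $\nu$ a monomial in $\Sigma$. As $\deg\mu_i=\deg Q_i$, the source of (\ref{onto}) has dimension at most
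\[
\sum_\alpha\dim\Sigma_{(k,p)-\deg\mu^\alpha}=\dim P_{k,p}.
\]
Hence (\ref{onto}) is bijective. Q.E.D.

\begin{theo}\label{restr}
The map $\iota^*$ sends each of the spaces $G$ and $\bigoplus_{l\geq0}C^lH$ isomorphically onto $\iota^*P$.
\end{theo}

{\bf Proof.} We first check that the kernel of $\iota^*$ is the ideal $I$ generated by $A-1$ and $B$. It clearly contains $I$. Conversely, if $f$ vanishes on $TS^n$, then $f(x,y-Bx)$ vanishes whenever $|x|=1$. Divide this polynomial by $A-1$ with respect to $x_1$. The remainder has degree at most one in $x_1$. It has two distinct roots $x_1$ whenever $x_2^2+\cdots+x_{n+1}^2<1$, so it is zero. Since $f(x,y-Bx)\equiv f$ modulo $B$, we get $f\in I$.

Let $Z$ be either of the two spaces. By Lemma \ref{free}, every $f\in P$ is uniquely a sum $\sum A^\alpha B^\beta z_{\alpha\beta}$ with $z_{\alpha\beta}\in Z$. The linear map $\pi(f)=\sum_\alpha z_{\alpha0}$ fixes $Z$ and kills $I$, and $f-\pi(f)\in I$. Thus $P=Z\oplus I$. Q.E.D.

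Lemma \ref{free} also gives the generating function
\[
\sum_{k,p}\dim H_{k,p}\,u^kv^p=(1-uv)\,\frac{1-u^2}{(1-u)^{n+1}}\,\frac{1-v^2}{(1-v)^{n+1}}.
\]
Reading off the coefficients, and putting $d_k=0$ for $k<0$, we obtain
\begin{equation}\label{dimH}
\dim H_{k,p}=d_kd_p-d_{k-1}d_{p-1},\qquad d_k=\frac{(n+k-2)!\,(n+2k-1)}{k!\,(n-1)!}.
\end{equation}

\section{Spectrum and eigenspaces of $\De_{S^n}$ on $\s^pS^n$}

It remains to split $H$ into the pieces to which Corollary \ref{eigen} applies. Put
\[
K_{a,q}=H_{a,q}\cap\Ker E,\qquad K'_{a,q}=H_{q,a}\cap\Ker F.
\]
Exchanging $x$ and $y$ shows that these two spaces have the same dimension.

\begin{lem}\label{string}
For all $k,s\in\N$,
\[
H_{k,s}=\bigoplus_{q=0}^{\min(k,s)}F^{s-q}K_{k+s-q,q}.
\]
In each summand, with $a=k+s-q$, the map $F^{s-q}$ is injective on $K_{a,q}$ and $F^{s-q}K_{a,q}=E^{k-q}K'_{a,q}$.
\end{lem}

{\bf Proof.} The commutators of $A(\partial)$, $B(\partial)$, $C(\partial)$ with $E$ are $2B(\partial)$, $C(\partial)$, $0$. So $E$ preserves $H$, and by symmetry so does $F$. These two operators are adjoint, and $EF-FE=k-s$ on $P_{k,s}$. For $h\in K_{a,q}$ and $j\geq1$, induction gives
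\begin{equation}\label{EF}
EF^jh=j(a-q-j+1)F^{j-1}h,
\end{equation}
and hence $\|F^jh\|^2=j(a-q-j+1)\|F^{j-1}h\|^2$. If $a<q$, the case $j=1$ forces $K_{a,q}=0$. If $a\geq q$, then $F^j$ is injective on $K_{a,q}$ for $j\leq a-q$ and zero for $j>a-q$.

By adjointness, $H_{k,s}=K_{k,s}\oplus FH_{k+1,s-1}$. Iterating, $H_{k,s}$ is the sum of the spaces $F^{s-q}K_{k+s-q,q}$ for $0\leq q\leq s$. Those with $q>k$ vanish, since then $s-q>a-q$. The summands are orthogonal: for $h'\in K_{a',q'}$ and $j>j'$, (\ref{EF}) gives $(F^jh,F^{j'}h')=(h,E^jF^{j'}h')=0$.

Finally, $F^{a-q}$ injects $K_{a,q}$ into $K'_{a,q}$, so $K'_{a,q}=F^{a-q}K_{a,q}$ by equality of dimensions. Applying $E^{k-q}$ and using (\ref{EF}) gives the last assertion. Q.E.D.

\begin{lem}\label{dimK}
For $a\geq q$, the dimension of $K_{a,q}$ and of $K'_{a,q}$ is given by Table I.
\end{lem}

\begin{center}
{\bf Table I}\medskip

{\small\renewcommand{\arraystretch}{2.4}
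\begin{tabular}{|c|c|}
\hline
$q$&Dimension\\
\hline
$0$&$\dfrac{(n+a-2)!\,(n+2a-1)}{a!\,(n-1)!}$\\
\hline
$1$&$\dfrac{(n+a-3)!\,a\,(n+2a-1)(n+a-1)}{(a+1)!\,(n-2)!}$\\
\hline
$\geq2$&$\dfrac{(n+a-3)!\,(n+q-4)!}{(a+1)!\,q!\,(n-1)!\,(n-2)!}\times$\\
&$(n-2)(n+2a-1)(n+2q-3)(a-q+1)(n+a+q-2)$\\
\hline
\end{tabular}}
\end{center}

{\bf Proof.} Lemma \ref{string} and (\ref{dimH}) give
\[
\dim K_{a,q}=\dim H_{a,q}-\dim H_{a+1,q-1}=d_a(d_q+d_{q-2})-d_{q-1}(d_{a+1}+d_{a-1}).
\]
For $q=0$ this is $d_a$. For the other rows we use the identity
\[
d_{j+1}+d_{j-1}=d_j\left(2+\frac{(n-1)(n-2)}{(j+1)(n+j-2)}\right),\qquad j\geq1.
\]
Indeed, after division by $\frac{(n+j-3)!}{(j+1)!(n-1)!}$, both of its sides equal
$(n+2j-1)\big(2j^2+2(n-1)j+(n+1)(n-2)\big)$. As $d_0=1$ and $d_1=n+1$, we obtain
\begin{align*}
\dim K_{a,1}&=d_a\,\frac{(n-1)\,a\,(n+a-1)}{(a+1)(n+a-2)},\\
\dim K_{a,q}&=d_ad_{q-1}\,\frac{(n-1)(n-2)(a-q+1)(n+a+q-2)}{q(n+q-3)(a+1)(n+a-2)}\qquad(q\geq2).
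\end{align*}
Substituting the values of $d_a$ and $d_{q-1}$ gives the table. Q.E.D.

We now fix $p\in\N$ and introduce the index set
\[
S=\left\{(k,l,q)\in\N^3:\ l\leq[p/2],\ q\leq\min(k,p-2l)\right\}.
\]
For $(k,l,q)\in S$, we put $a=k+p-2l-q$ and
\begin{align*}
U^k_{q,l}&=C^lF^{p-2l-q}K_{a,q}=C^lE^{k-q}K'_{a,q},\\
\la^k_{q,l}&=(k+p-2l)(n+p+k-2l-2q-1)+2q(q-1).
\end{align*}
In tensor notation, the two descriptions of $U^k_{q,l}$ read
\begin{align*}
U^k_{q,l}&=(\de^*)^{p-2l-q}\big(\s^qH_a^{\de0}\cap\Ker i_{\vec r}\big)\odot\langle\,,\rangle^l\\
&=(i_{\vec r})^{k-q}\big(\s^aH_q^{\de0}\cap\Ker\de^*\big)\odot\langle\,,\rangle^l.
\end{align*}
So $U^k_{q,l}$ is the space $V^k_{q,l}$ of \cite{Bo} when $k\leq p-2l$, and the space $W^k_{q,l}$ when $k>p-2l$. We can now state the main result.

\begin{theo}\label{main}
\begin{enumerate}
\item For every $n\geq2$:
\begin{enumerate}
\item The map $\iota^*$ is injective on $\bigoplus_k\s^pH_k^\de$ and on each $U^k_{q,l}$, and
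\[
\p:=\iota^*\Big(\bigoplus_{k\geq0}\s^pH_k^\de\Big)=\bigoplus_{(k,l,q)\in S}\iota^*U^k_{q,l}
\]
is dense in $\s^pS^n$.
\item For every real $\la$, the space $\Ker(\De_{S^n}-\la)$ in $\s^pS^n$ is the direct sum of the $\iota^*U^k_{q,l}$ with $\la^k_{q,l}=\la$.
\item The dimension of $\iota^*U^k_{q,l}$ is given by Table I, with $a=k+p-2l-q$.
\end{enumerate}
\item For $n\geq3$, the eigenvalues of $\De_{S^n}$ on $\s^pS^n$ are exactly the numbers $\la^k_{q,l}$ with $(k,l,q)\in S$.
\item For $n=2$, write $p=2l_0+\varepsilon$ with $\varepsilon\in\{0,1\}$.
\begin{enumerate}
\item The eigenvalues are the numbers $(k+p-2l)(k+p-2l+1)$ with $k\in\N$ and $0\leq l\leq l_0$. Each of them is $\la_k=(k+\varepsilon)(k+\varepsilon+1)$ for exactly one $k\in\N$.
\item With $b_k=\min(l_0,[k/2])$, the eigenspace of $\la_k$ is
\[
\bigoplus_{b=0}^{b_k}\left(\iota^*U^{k-2b}_{0,l_0-b}\oplus\iota^*U^{k+1-2b}_{1,l_0-b}\right),
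\]
where the second term is omitted when $b=\varepsilon=0$.
\item The multiplicity of $\la_k$ is $(2b_k+1+\varepsilon)(2k+2\varepsilon+1)$.
\end{enumerate}
\end{enumerate}
\end{theo}

{\bf Proof.}
\begin{enumerate}
\item The parts of degree $p$ in $y$ of $G$ and of $\bigoplus_lC^lH$ are $\bigoplus_k\s^pH_k^\de$ and, by Lemma \ref{string}, $\bigoplus_SU^k_{q,l}$. By Theorem \ref{restr}, $\iota^*$ maps both isomorphically onto the space of pull-backs of all symmetric $p$-tensor fields with polynomial coefficients. This space is dense, in the $C^\infty$ topology and hence in $L^2$: extend an element of $\s^pS^n$ smoothly to $\R^{n+1}$ and apply the Weierstrass theorem to its coefficients. This proves (a), and (c) follows from Lemmas \ref{string} and \ref{dimK}.

Since $k+p-2l=a+q$, we have
\begin{equation}\label{lambda}
\la^k_{q,l}=a(a+n-1)+q(q+n-3).
\end{equation}
By Corollary \ref{eigen}, $\De_{S^n}$ acts on $\iota^*U^k_{q,l}$ by this scalar. Let $\p_\la$ be the sum in (b). It is finite-dimensional, because $\la^k_{q,l}\geq a\geq k$. Suppose that $\De_{S^n}T=\la T$ and that $T$ is $L^2$-orthogonal to $\p_\la$. By self-adjointness, $T$ is also orthogonal to every other $\p_{\la'}$. So it is orthogonal to $\p$, and $T=0$. This proves (b).

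\item For $n\geq3$ every entry of Table I is positive, so every $\la^k_{q,l}$ occurs.

\item For $n=2$, Table I gives $0$ if $q\geq2$ and $2a+1$ if $q\leq1$. In the latter case the eigenvalue (\ref{lambda}) is $a(a+1)$. For fixed $a$ and $q$, the triples of $S$ correspond to the integers $s=p-2l$ with $q\leq s\leq\min(a,p)$, the upper index being $a-s+q$. Such an $s$ exists for some $q\leq1$ exactly when $a\geq\varepsilon$. Writing $a=k+\varepsilon$, the possible values are $s=\varepsilon+2b$ with $0\leq b\leq b_k$. Each allows $q=0$ and $q=1$, except that $s=0$ allows only $q=0$. This gives the $2b_k+1+\varepsilon$ summands listed, each of dimension $2a+1$. Q.E.D.
\end{enumerate}

\begin{rem}\label{errors}
{\rm Theorem \ref{main} differs from Theorem 4.2 in the arXiv version of \cite{Bo} at two points, where that statement cannot hold as written.
\begin{enumerate}
\item There the equality in 1(a) is written without $\iota^*$. It holds only on the sphere: for $p=2$, the field $x_1\langle\,,\rangle$ lies in $U^1_{0,1}$ but is not divergence-free on $\R^{n+1}$. This example also contradicts the decomposition (15) of \cite{Bo}, whose role is played here by Theorem \ref{restr}.
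\item For $n=2$, the eigenspace is written there for an arbitrary $l$ in place of $l_0$, with no term omitted. The resulting multiplicity, $2(\min(l,[k/2])+1)(1+2p+2k-4l)$, agrees with ours when $p$ is odd and $l=l_0$. For $p=0$, however, it is twice the dimension $2k+1$ of the spherical harmonics of degree $k$. For $p=2$ and the eigenvalue $6$, it is $10$ or $20$ according to the choice of $(k,l)$, while the correct value is $15$.
\end{enumerate}}
\end{rem}

\end{document}
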